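\documentclass[letterpaper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title{Bounded Independence for $k$-Min-Wise Hashing:\\
A Short Proof of the Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hash family is $k$-min-wise with error $\delta$ if any given set of at most $k$ keys precedes any disjoint set of keys with the same probability as in a random order, up to a factor $1\pm\delta$. Chen, Huang, Li, and Wang recently showed that the degree of independence needed to guarantee this property is $\Theta(k+\log 1/\delta)$.

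We give a short, self-contained proof of both directions. For the upper bound, we use one pair of sandwiching polynomials, borrowed from Selberg's sieve, whose gap can be computed exactly and is small at every hash threshold. This replaces the Bonferroni inequalities, the tail bound, the division into ranges, and the dyadic summation of the existing proofs. For the lower bound, both terms follow from parity constraints on a few keys, so the lower bound of P\u{a}tra\c{s}cu and Thorup is no longer needed as an input.
\end{abstract}

\section{Introduction}

Many sampling and similarity-estimation algorithms order their keys by hash value and keep the first few. Min-wise hashing~\cite{BCFM00} captures what such an algorithm needs when it keeps one key. Its extension to $k$ keys is due to Feigenblat, Porat, and Shiftan~\cite{FPS11}.

\begin{definition}[$k$-Min-Wise Hashing]\label{def:minwise}
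A family $\cH$ of functions from $[N]$ to $[M]$ is $k$-min-wise with error $\delta$ if all disjoint nonempty sets $X,Y\subseteq[N]$ with $|Y|\le k$ satisfy
\[
\left|\binom{|X|+|Y|}{|Y|}\Pr_{h\sim\cH}\Big[\max_{y\in Y}h(y)<\min_{x\in X}h(x)\Big]-1\right|\le\delta .
\]
\end{definition}

The question is how large $t$ must be for every $t$-wise independent family to have this property. Because of ties, even a fully random function needs a large range, and the customary assumption is $M=\Omega(N/\delta)$.

\subsection{Prior Works}

For $k=1$ the answer is $\Theta(\log1/\delta)$, by the upper bound of Indyk~\cite{Ind01} and the lower bound of P\u{a}tra\c{s}cu and Thorup~\cite{PT16}. For general $k$, the bound $O(k\log\log1/\delta+\log1/\delta)$ was obtained in~\cite{FPS11}. Chen, Huang, and Li, and independently Wang~\cite{Wan26}, improved it to $O(k+\log1/\delta)$. Their joint paper~\cite{CHLW26} also shows that this is optimal.

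The joint paper contains two arguments for the upper bound, and these are the simplest earlier proofs that we know. Both condition on the largest hash value in $Y$ and distinguish cases according to its size. The first uses the Bonferroni inequalities for small thresholds. For large thresholds it uses the Bellare--Rompel tail bound~\cite{BR94} at a reduced moment order, summed over dyadic intervals. The cutoff and the two orders are then balanced against each other. The second argument keeps the full moment order but adds a middle range, in which it passes to a subset of $X$.

For the lower bound, \cite{CHLW26} obtains the term $k$ by evaluating the bias of a parity construction through binomial sums. It quotes~\cite{PT16} for the term $\log1/\delta$.

\subsection{Our Results}

We give a simpler proof of the characterization in~\cite{CHLW26}. Since $N$-wise independence is full independence, we state it with the necessary cap at $N$.

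\begin{theorem}\label{thm:main}
Let $N\ge2$, $k\ge1$, $0<\delta<1$, and $M\ge2N/\delta$. Let $t^*$ be the least $t$ such that every $t$-wise independent family from $[N]$ to $[M]$ is $k$-min-wise with error $\delta$. Then, with absolute implied constants,
\[
t^*=\Theta\Big(\min\Big\{N,\;k+\log\frac1\delta\Big\}\Big).
\]
\end{theorem}

The proof uses no external results. The upper bound (Theorem~\ref{thm:upper}) treats all thresholds by the same inequality, which comes from one second-moment computation. It also gives smaller constants. For $M\ge N/\delta$ and $L=\lceil\log1/\delta\rceil$, independence $55k+6L+31$ gives error $2\delta$, whereas the proof in~\cite{CHLW26} uses $901k+120L+600$ for error $3\delta$. The lower bound (Theorem~\ref{thm:lower}) holds for every range size $M\ge2$ and needs no passage from a continuous range. The separate results of~\cite{CHLW26} on affine and tabulation hashing are not considered here.

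\subsection{Relation to Earlier Techniques}

Conditioning on the hash values of $Y$ is the common first step of~\cite{Ind01,FPS11,CHLW26}, and sandwiching polynomials are a standard tool for bounded independence~\cite{Baz09,BGP12}. The particular sandwich~\eqref{eq:sandwich} is Selberg's. Its upper half is his $\Lambda^2$ sieve, and its lower half is his $\Lambda^2\Lambda^-$ sieve~\cite{Sel91} (see also~\cite[Chapter~7]{FI10}), here specialized to events of equal probability. For $t$-wise independent bits, the bound given by the upper half was obtained by Benjamini, Gurel-Gurevich, and Peled~\cite{BGP12} through the classical moment problem. Our contribution to the upper bound is the observation that the gap in this sandwich is small enough, and decays fast enough, to be averaged over all thresholds at once.

Parity constraints on the two halves of the range were used for lower bounds in~\cite{PT16,CHLW26}. We place them so that little has to be computed. The theorem of~\cite{PT16} gives more than we prove, namely a bias on sets $X$ of any large size. Definition~\ref{def:minwise} quantifies over all $X$, so one small set is enough for Theorem~\ref{thm:main}.

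\subsection{Notation and Basic Definitions}

We write $[n]=\{1,\dots,n\}$ and $\log=\log_2$. A family is a finite nonempty multiset of functions, sampled uniformly. It is \emph{$t$-wise independent} if its values on any $t$ or fewer distinct keys are independent and uniform in $[M]$.

When $X$ and $Y$ are fixed, $\cE$ denotes the event $\max h(Y)<\min h(X)$. We write $P$ for its probability under the family in question, and $P_0$ for its probability under a fully random function into $[M]$.

\section{Bounded Independence}

Once the hash values of $Y$ are fixed, $\cE$ says that no key of $X$ falls at or below a given threshold. For the upper bound, we estimate the probability of this by a single formula and average it over the values of $Y$. For the lower bound, we constrain the parity of the number of keys in each half of the range. Constraints on both $X$ and $Y$ make $\cE$ impossible, and a constraint on $X$ alone creates an exponentially small bias.

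\subsection{Upper Bound}

\begin{theorem}\label{thm:upper}
Let $0<\delta<1$ and $t\ge55k+6\lceil\log1/\delta\rceil+31$. Every $t$-wise independent family from $[N]$ to $[M]$ is $k$-min-wise with error $\delta+N/M$. In particular, the error is at most $2\delta$ when $M\ge N/\delta$.
\end{theorem}

\paragraph{A Single Threshold.}
The following lemma is the main step.

\begin{lemma}\label{lem:sieve}
Let $0\le m<d<s$ be integers, and let $b_1,\dots,b_s$ be $(2d+1)$-wise independent bits, each equal to $1$ with probability $p>0$. Then
\[
\big|\Pr[b_1=\dots=b_s=0]-(1-p)^s\big|
\le 4^{m+1}d\Big(\frac e4\Big)^{d}\Big(1+\frac{sp}{d}\Big)^{-m}.
\]
\end{lemma}

\begin{proof}
The left side vanishes if $p=1$, so assume $p<1$. Put $Z=\sum_ib_i$ and $r=p/(1-p)$, and define
\[
\chi_i=\frac{p-b_i}{1-p},\qquad
K=\sum_{S\subseteq[s],\;|S|\le d}\ \prod_{i\in S}\chi_i,\qquad
D=\sum_{\ell=0}^{d}\binom s\ell r^\ell .
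\]
Thus $\chi_i=r$ if $b_i=0$, and $\chi_i=-1$ if $b_i=1$. Also $\E\chi_i=0$ and $\E\chi_i^2=r$. Either $Z=0$, in which case $K=D$, or $Z\ge1$. In both cases
\begin{equation}\label{eq:sandwich}
(1-Z)\,\frac{K^2}{D^2}\;\le\;\one[Z=0]\;\le\;\frac{K^2}{D^2}.
\end{equation}
The two outer expressions are polynomials of degree at most $2d+1$ in the bits, so they have the same expectations as for fully independent bits. Hence $\Pr[Z=0]$ and $(1-p)^s$ lie in a common interval of length $\E[ZK^2]/D^2$, and we may compute this length with fully independent bits.

If $b_i=1$, then for every $S\not\ni i$ with $|S|<d$, the terms of $K$ indexed by $S$ and $S\cup\{i\}$ cancel. Only the $\binom{s-1}{d}$ terms with $|S|=d$ and $i\notin S$ remain. These are independent of $b_i$ and pairwise orthogonal, and each has second moment $r^d$. So $\E[b_iK^2]=p\binom{s-1}{d}r^d$. Set $u=sr/d$. Summing over $i$, and using $p\le r$ and $\binom{s-1}{d}\le(es/d)^d$, we get
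\[
\E[ZK^2]=sp\binom{s-1}{d}r^d\le du\,(eu)^d .
\]
Next, $\binom s\ell\ge\binom d\ell(s/d)^\ell$ for $\ell\le d$, because $(s-a)/(d-a)\ge s/d$ for $0\le a<d$. Hence $D\ge(1+u)^d$. Since $u/(1+u)^2\le1/4$, the length of the interval is at most
\[
de^d\frac{u^{d+1}}{(1+u)^{2d}}
=de^d\Big(\frac{u}{(1+u)^2}\Big)^{d-m-1}\Big(\frac{u}{1+u}\Big)^{m+2}(1+u)^{-m}
\le de^d\,4^{m+1-d}(1+u)^{-m}.
\]
The lemma follows from $u\ge sp/d$.
\end{proof}

\paragraph{Averaging over the Threshold.}
Fix $X$ and $Y$ with $|X|=s$ and $|Y|=j\le k$. Let $d=27k+3\lceil\log1/\delta\rceil+15$, so that $t\ge k+2d+1$. We show that
\begin{equation}\label{eq:compare}
\binom{s+j}{j}\,|P-P_0|\le\delta .
\end{equation}
If $s\le d$, then $|X\cup Y|\le t$ and $P=P_0$. So assume $s>d$.

Condition on the values of $h$ on $Y$, and let $p=\max h(Y)/M$. The bits $\one[h(x)\le pM]$, for $x\in X$, are then $(2d+1)$-wise independent with mean $p$, and $\cE$ is the event that all of them are zero. The values on $Y$ are independent and uniform, so $P_0=\E(1-p)^s$. Lemma~\ref{lem:sieve} with $m=2j$ gives
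\[
|P-P_0|\le4^{2j+1}d\Big(\frac e4\Big)^d\;\E\Big[\Big(1+\frac{sp}{d}\Big)^{-2j}\Big].
\]
Since $p\ge h(y)/M$ for each $y\in Y$,
\[
\E\Big[\Big(1+\frac{sp}{d}\Big)^{-2j}\Big]
\le\prod_{y\in Y}\E\Big[\Big(1+\frac sd\cdot\frac{h(y)}{M}\Big)^{-2}\Big]
\le\Big(\int_0^\infty\frac{\mathrm{d}v}{(1+sv/d)^2}\Big)^{j}
=\Big(\frac ds\Big)^j .
\]
The second inequality holds because each factor is a right Riemann sum of a decreasing function.

Finally, $\binom{s+j}{j}\le(2s)^j/j!$ since $j\le s$. The inequalities $(d/8)^{j+1}/(j+1)!\le e^{d/8}$ and $j+1\le2^j$ give $d^{j+1}/j!\le8\cdot16^je^{d/8}$. As $e^{9/8}/4<0.78<2^{-1/3}$, we conclude that
\[
\binom{s+j}{j}|P-P_0|
\le4\cdot32^j\Big(\frac e4\Big)^d\frac{d^{j+1}}{j!}
\le2^{9j+5}\Big(\frac{e^{9/8}}{4}\Big)^d
\le2^{9k+5-d/3}\le\delta .
\]

\paragraph{Conclusion.}
It remains to account for ties under a fully random function. The next estimate also appears in~\cite{CHLW26}, where it is proved with Beta integrals. We prove it by counting.

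\begin{lemma}\label{lem:ties}
If $|X\cup Y|=n$ and $|Y|=j$, then $1-n/M\le\binom njP_0\le1$.
\end{lemma}

\begin{proof}
For a function $X\cup Y\to[M]$, at most one $j$-set of keys lies strictly below all other keys. By symmetry, $\binom njP_0\le1$.

For a function $g:X\cup Y\to[M-1]$, at least one $j$-set lies weakly below all other keys. By symmetry, at least $(M-1)^n/\binom nj$ such functions satisfy $\max g(Y)\le\min g(X)$. Adding $1$ to their values on $X$ gives distinct functions into $[M]$ that satisfy $\cE$. Hence $\binom njP_0\ge(1-1/M)^n\ge1-n/M$.
\end{proof}

Since $n\le N$, Lemma~\ref{lem:ties} and~\eqref{eq:compare} prove Theorem~\ref{thm:upper}.

\subsection{Lower Bound}

\begin{theorem}\label{thm:lower}
Let $M\ge2$ and $t\ge0$.
\begin{enumerate}
\item[(a)] If $t<k$ and $2t+2\le N$, there is a $t$-wise independent family from $[N]$ to $[M]$ that is not $k$-min-wise with any error $\delta<1$.
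\item[(b)] If $t+2\le N$, there is a $t$-wise independent family from $[N]$ to $[M]$ that is not $1$-min-wise with error $5^{-(t+1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
All expectations in this proof are over a fully random $h$. Let $\sigma(v)\in\{-1,0,1\}$ be the sign of $v-(M+1)/2$, which has mean zero on $[M]$. For a set $S$ of keys, put $\sigma_S(h)=\prod_{x\in S}\sigma(h(x))$.

Suppose that $w(h)$ takes nonnegative integer values and that $w-1$ is a linear combination of functions $\sigma_S$ with $|S|>t$. Form a family by including each $h$ with multiplicity $w(h)$. If $f$ depends on at most $t$ hash values, then each such $S$ contains a key that $f$ ignores, so $\E[wf]=\E f$. In particular, $\E w=1$, the family is $t$-wise independent, and $P=\E[w\one_\cE]$. We use two choices of $w$. For even $M$, both give the uniform distribution on a set of functions defined by parity constraints.

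(a) Take disjoint $X,Y$ with $|X|=|Y|=t+1$, and let
\[
w=(1-\sigma_X)\big(1-(-1)^{t+1}\sigma_Y\big).
\]
This has the required form, since $\sigma_X\sigma_Y=\sigma_{X\cup Y}$. If $\cE$ occurs, then either all of $h(X)$ lies strictly above $(M+1)/2$, or all of $h(Y)$ lies strictly below it. In each case one factor of $w$ vanishes. Thus $P=0$.

(b) Take $|X|=t+1$, $Y=\{y\}$ with $y\notin X$, and $w=1-\sigma_X$. For $\theta\in[M]$ we have $\sum_{v>\theta}\sigma(v)=\min\{\theta,M-\theta\}$, and these numbers add up to $\lfloor M^2/4\rfloor>M^2/5$. Conditioning on $h(y)=\theta$ and applying Jensen's inequality gives
\[
P_0-P=\E[\sigma_X\one_\cE]
=\frac1M\sum_{\theta=1}^{M}\Big(\frac{\min\{\theta,M-\theta\}}{M}\Big)^{t+1}
>5^{-(t+1)} .
\]
Since $(t+2)P_0\le1$ by Lemma~\ref{lem:ties}, we get $(t+2)P<1-5^{-(t+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:ties} gives $t^*\le N$. Theorem~\ref{thm:upper}, applied with $\delta/2$, gives $t^*=O(k+\log1/\delta)$.

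In the other direction, Theorem~\ref{thm:lower}(a) gives $t^*\ge\min\{k,\lfloor N/2\rfloor\}\ge1$. A $k$-min-wise family is also $1$-min-wise with the same error, so Theorem~\ref{thm:lower}(b) gives $2t^*\ge t^*+1\ge\min\{N,\log_5(1/\delta)\}$. Adding these two bounds yields $t^*=\Omega(\min\{N,k+\log1/\delta\})$.
\end{proof}

\end{document}
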